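\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\title{Tight Bounds on the Doubling Constant and the Perimeter of Fat Polygons}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\nolinenumbers

\usepackage{amssymb,amsmath,mathtools,microtype,tikz}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\myint}{\mathrm{int}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\pack}{\mathrm{pack}}
\newcommand{\gdist}{\mathrm{dist}_{\mathrm{g}}}
\newcommand{\Dg}{D_{\mathrm{g}}}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\maketitle

\begin{abstract}
De Berg, Bose, and Theocharous recently showed that the geodesic metric of an $(\alpha,\beta)$-covered polygon has doubling constant $O(1/(\alpha\beta)^2)$, and that a locally-fat polygon with $n$ vertices can have doubling constant $\Omega(n^{1/3})$. We determine both quantities up to absolute constant factors. The worst-case doubling constant is $\Theta(1/(\alpha\beta))$ for $(\alpha,\beta)$-covered polygons and $\Theta(\min(n,\sqrt{n/\gamma}))$ for locally $\gamma$-fat polygons.

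We also determine the worst-case ratio between the perimeter and the diameter of a geodesically convex set. In $(\alpha,\beta)$-covered polygons it is $\Theta(1/(\alpha^2\beta))$, where the previous upper bound was $O(1/(\alpha^3\beta))$. In locally $\gamma$-fat polygons it is again $\Theta(\min(n,\sqrt{n/\gamma}))$. All upper bounds allow holes, and all lower bounds are attained by simple polygons. As an application, any $m$ points in an $(\alpha,\beta)$-covered polygon have a geodesic $(1+\eps)$-spanner with $O_{\alpha,\beta}(m/\eps^2)$ edges.
\end{abstract}

\section{Introduction}

\subparagraph{Motivation and background.}
Fatness is one of the standard assumptions by which computational geometry excludes unrealistic inputs~\cite{realistic}. De Berg, Bose, and Theocharous~\cite{BBT} asked what it implies for the geodesic metric inside a polygon, and they studied two parameters. The first is the \emph{doubling constant}: the smallest $c$ such that every geodesic disk can be covered by $c$ geodesic disks of half its radius. Its binary logarithm is the \emph{doubling dimension}. The second is the ratio between the perimeter and the Euclidean diameter of a geodesically convex set. They found that one common notion of fatness keeps both parameters bounded and another does not. How large the parameters can be was left undetermined in both cases, and this is the question we answer.

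The perimeter of fat objects had been considered earlier. Bose, Cheong, and Dujmovi\'c~\cite{BCD} proved that a simply connected $(\alpha,\beta)$-covered object $P$ has perimeter $O(\diam(P)/(\alpha^3\beta))$, and that no bound in terms of the diameter alone holds for locally-fat objects. Driemel, Har-Peled, and Wenk~\cite[Lemma~A.3]{DHW} proved a local version: an $(\alpha,\beta)$-covered polygon is $c$-packed for some $c=c(\alpha,\beta)$. In analysis, perimeter bounds are known for sets with an interior cone property; see Barles et al.~\cite[Theorem~5.8]{BCLM} and Abbas and Azzouz~\cite{AA}. We are not aware of an earlier matching lower bound in any of these settings.

\subparagraph{Fatness variants.}
A \emph{domain} is a compact set $P\subset\Reals^2$ with non-empty interior in which any two points are joined by a path of finite length. It is \emph{polygonal} if its boundary consists of finitely many disjoint simple closed polygonal curves.

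For a Euclidean disk $D$ with center in $P$, write $P\sqcap D$ for the component of $P\cap D$ containing the center. Following De Berg~\cite{deBerg08}, we call $P$ \emph{locally $\gamma$-fat} if $\area(P\sqcap D)\geq\gamma\cdot\area(D)$ whenever $P\not\subset D$.

Following Efrat~\cite{Efrat}, we call $P$ \emph{$(\alpha,\beta)$-covered} if each $p\in\partial P$ has a \emph{witness triangle}. This is a triangle in $P$ with vertex $p$, with angles at least $\alpha$, and with sides of length at least $\beta\cdot\diam(P)$. Necessarily $\alpha\leq\pi/3$ and $\beta\leq1$.

\subparagraph{Our contribution.}
Throughout the paper, asymptotic notation hides only absolute constants, and
\[
\tau(n,\gamma):=\min\left(n,\sqrt{n/\gamma}\right).
\]
\autoref{sec:dd} deals with the doubling constant.
\begin{itemize}
\item For locally $\gamma$-fat polygons with $n$ vertices, the worst-case doubling constant is $\Theta(\tau(n,\gamma))$. For constant $\gamma$ this is $\Theta(\sqrt n)$, compared with the lower bound $\Omega(n^{1/3})$ in~\cite{BBT}. More generally, for every $0<\eps\leq 1/2$ the worst-case number of disks of radius $\eps r$ needed to cover a disk of radius $r$ is $\Theta(1/\eps^2+\tau(n,\gamma)/\eps)$.
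\item For $(\alpha,\beta)$-covered domains, the worst-case doubling constant is $\Theta(1/(\alpha\beta))$, compared with the upper bound $O(1/(\alpha\beta)^2)$ in~\cite{BBT}. Thus the worst-case doubling dimension is $\log_2\frac1{\alpha\beta}\pm O(1)$. Moreover, the covering numbers grow only quadratically in $1/\eps$.
\end{itemize}
\autoref{sec:per} deals with the perimeter of a geodesically convex set $R$ of diameter $d$.
\begin{itemize}
\item In $(\alpha,\beta)$-covered domains $P$, the worst-case perimeter of $R$ is
\[
\Theta\left(\frac{d}{\alpha^2}\left(1+\frac{d}{\beta\cdot\diam(P)}\right)\right).
\]
In particular, the worst-case ratio of perimeter to diameter is $\Theta(1/(\alpha^2\beta))$, even for $R=P$. The bound in~\cite{BBT} is $O(1/(\alpha^3\beta))$, and it requires $P$ and $R$ to be polygonal.
\item In locally $\gamma$-fat polygons with $n$ vertices, the worst-case ratio is $\Theta(\tau(n,\gamma))$.
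\end{itemize}
The upper bounds hold for all parameter values. The lower bounds hold for all $n\geq 3$, $\alpha\leq\pi/3$, $\beta\leq1/16$, and $\gamma\leq1/144$. Some restriction on $\beta$ is needed, since for fixed $\beta>1/2$ the side lengths alone bound the angles of a witness triangle from below. We apply the results to spanners at the end of \autoref{sec:dd}, and to closest pairs in \autoref{sec:cp}.

\subparagraph{Notation.}
We write $|pq|$ for Euclidean distance and $\gdist(p,q)$ for the length of a shortest path in $P$. The corresponding closed disks are $D(p,r)$ and $\Dg(p,r)$, and $\diam$ always refers to Euclidean distance. A set $R\subseteq P$ is \emph{geodesically convex} if it contains a shortest path between any two of its points. The length (one-dimensional Hausdorff measure) of a set $X$ is $\|X\|$, and $\per(R):=\|\partial R\|$. For a Borel set $X$ we put
\[
\|X\|_x:=\int_{\Reals}\#\bigl(X\cap\{x=t\}\bigr)\,dt,
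\qquad
\|X\|_y:=\int_{\Reals}\#\bigl(X\cap\{y=t\}\bigr)\,dt .
\]
For a segment, these are the lengths of its projections onto the two axes. We use the following standard fact~\cite[2.10.11 and 3.2.20]{Federer}, which is elementary when $X$ is polygonal.
\begin{fact}\label{fact:proj}
Every Borel set $X$ satisfies $\|X\|_x\leq\|X\|$ and $\|X\|_y\leq\|X\|$. If $X$ is contained in countably many curves of finite length, then $\|X\|\leq\|X\|_x+\|X\|_y$.
\end{fact}

\section{The doubling constant of fat polygons}
\label{sec:dd}
Let $0<\eps\leq1/2$. Define $\cov(P,\eps)$ as the smallest number such that, for all $r$, every geodesic disk of radius $r$ can be covered by that many geodesic disks of radius $\eps r$. The doubling constant is $\cov(P,1/2)$. Define $\pack(P,\eps)$ as the supremum, over all $p$ and $r$, of the size of a set $U\subset P\cap D(p,r)$ whose points have pairwise geodesic distances greater than $\eps r$.

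The disks of radius $\eps r$ around a maximal such set cover $P\cap D(p,r)\supseteq\Dg(p,r)$. Also, comparing areas for a Euclidean disk inside $P$ shows that $1/\eps^2$ disks are always needed. Hence
\begin{equation}\label{eq:covpack}
1/\eps^2\leq\cov(P,\eps)\leq\pack(P,\eps).
\end{equation}
We will bound $\pack(P,\eps)$ from above. To bound $\cov(P,\eps)$ from below, we will exhibit many points in a geodesic disk of radius $r$ whose pairwise distances exceed $2\eps r$.

\subsection{Locally-fat polygons have doubling constant $\Theta(\sqrt n)$}

\begin{theorem}\label{thm:local}
\begin{enumerate}[(i)]
\item Every locally $\gamma$-fat polygonal domain $P$ with $n$ vertices satisfies $\pack(P,\eps)=O(1/\eps^2+\tau(n,\gamma)/\eps)$. In particular, its doubling constant is $O(\tau(n,\gamma))$.
\item For all $n\geq3$ and $\gamma\leq1/144$, there is a locally $\gamma$-fat simple polygon $P$ with at most $n$ vertices such that $\cov(P,\eps)=\Omega(1/\eps^2+\tau(n,\gamma)/\eps)$ for all $0<\eps\leq1/2$. It also satisfies $\per(P)=\Omega(\tau(n,\gamma)\cdot\diam(P))$.
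\end{enumerate}
\end{theorem}

\subparagraph{The upper bound.}
Our first lemma does not use fatness. It says that a packing can be much larger than in the Euclidean plane only where the boundary is long.

\begin{lemma}\label{lem:transfer}
Let $P$ be any domain, and let $U\subset P\cap D(p,r)$ have pairwise geodesic distances greater than $\eps r$. Then
\[
|U|\leq\frac{128\pi}{\eps^2}+\frac{8\,\|\partial P\cap D(p,2r)\|}{\eps r}.
\]
\end{lemma}
\begin{proof}
Assume $|U|\geq2$ and put $\rho:=\eps r/2$. We claim that for each $u\in U$ the disk $B:=\Dg(u,\rho)$ satisfies
\begin{equation}\label{eq:area-or-boundary}
\|\partial P\cap B\|+\frac2\rho\,\area(B)\geq\frac\rho4 .
\end{equation}
Let $\sigma$ be the initial part of length $\rho/2$ of a shortest path from $u$ to another point of $U$. By \autoref{fact:proj} and symmetry we may assume $\|\sigma\|_x\geq\rho/4$.

Almost every vertical line $L$ meets $\sigma$ in finitely many points; fix such a line. From each point of $L\cap\sigma$, move upward until we are on $\partial P$ or have moved a distance $\rho/2$. This gives a segment in $B$, possibly a single point. These segments are pairwise disjoint. Indeed, otherwise the part of $L$ between two points of $L\cap\sigma$ lies in $P$. It is then the unique shortest path between them, so it belongs to $\sigma$, although $L\cap\sigma$ is finite. Each segment ends on $\partial P$ or has length $\rho/2$, so
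\[
\#(L\cap\sigma)\leq\#(L\cap\partial P\cap B)+\frac2\rho\,\|L\cap B\| .
\]
Integrating over $L$ and applying \autoref{fact:proj} gives~\eqref{eq:area-or-boundary}.

The disks $\Dg(u,\rho)$ for $u\in U$ are disjoint and lie in $D(p,2r)$. Summing~\eqref{eq:area-or-boundary} yields $|U|\cdot\rho/4\leq\|\partial P\cap D(p,2r)\|+8\pi r^2/\rho$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:local-boundary}
Let $P$ be a locally $\gamma$-fat polygonal domain with $n$ vertices. Then every disk $D=D(p,r)$ satisfies $\|\partial P\cap D\|=O(\tau(n,\gamma)\cdot r)$.
\end{lemma}
\begin{proof}
Each edge contributes at most $2r$, which suffices when $n\leq1/\gamma$. Now let $n>1/\gamma$ and put $s:=r/\sqrt{\gamma n}<r$. By \autoref{fact:proj} and symmetry, it is enough to bound $\|\partial P\cap D\|_x$.

The vertical decomposition of $P$ has $O(n)$ trapezoids, and their top and bottom sides cover the non-vertical edges of $P$. Let $e$ be the top or bottom side of a trapezoid $\Delta$. The projection of $e\cap D$ onto the $x$-axis contains $k:=\lfloor\|e\cap D\|_x/(3s)\rfloor$ interior-disjoint intervals of length $3s$. Let $q_1,\dots,q_k\in e\cap D$ be the points that project to their midpoints.

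The disks $D(q_i,s)$ are pairwise disjoint and lie in $D(p,2r)$. They also lie strictly between the two vertical lines bounding $\Delta$, so none of them contains $P$. Between these lines, a path in $P$ cannot leave $\Delta$, and so $P\sqcap D(q_i,s)\subset\Delta$. Local fatness therefore gives $k\gamma\pi s^2\leq\area(\Delta\cap D(p,2r))$. Thus
\[
\|e\cap D\|_x\leq3s(k+1)\leq3s+\frac{3\,\area(\Delta\cap D(p,2r))}{\gamma\pi s}.
\]
Summing over all trapezoids, we get $\|\partial P\cap D\|_x=O(ns+r^2/(\gamma s))=O(r\sqrt{n/\gamma})$.
\end{proof}
Lemmas~\ref{lem:transfer} and~\ref{lem:local-boundary} together prove \autoref{thm:local}(i).

\subparagraph{The lower bound.}
The construction in~\cite{BBT} attaches a row of Hilbert-curve mazes to a fat triangle. We also use Hilbert curves, but we spread them over a two-dimensional grid and connect them by a tree that is itself fat at every scale. Squeezing and stacking the result then gives the correct dependence on $\gamma$.

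Let $K\geq4^5$ be a power of four, and let $M:=8\sqrt K$. Then $M$ is a power of two and $4M\leq K$. Consider the grid graph on $\{0,\dots,K-1\}^2$. For a power of two $s\leq K$, partition the nodes into $s\times s$ subgrids, which we call \emph{blocks of side $s$}. A block of side $4M$ consists of $4\times4$ blocks of side $M$. Among these, call the one in the bottom row and second column \emph{special}. There are $(K/(4M))^2=K/1024$ special blocks. Let $v_B$ denote the top-left node of a special block $B$.

\begin{lemma}\label{lem:tree}
The grid has a spanning tree $T$ with the following properties.
\begin{enumerate}[(a)]
\item Every block induces a connected subgraph of $T$.
\item Every special block $B$ induces a path that starts at $v_B$ and has at least $32K$ horizontal edges. Every edge of $T$ leaving $B$ is incident to $v_B$.
\item For every special block $B$, the path in $T$ from $(0,0)$ to $v_B$ has at most $3(K-1)$ edges.
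\end{enumerate}
\end{lemma}
\begin{proof}
Each block of side at least two has four central nodes, one in each quadrant. Join them by a path of three grid edges, and let $T_0$ be the union of these paths over all blocks. By induction, a block of side $s$ induces a tree in $T_0$ of diameter at most $3(s-1)$, because $2\cdot3(s/2-1)+3=3(s-1)$.

Let $B$ be special, and let $Q\supset B$ be the block of side $4M$. If an edge of $T_0$ leaves $B$, then its endpoint in $B$ is a central node of a block $A\supsetneq B$. If $A\supseteq Q$, this endpoint would be a central node or a corner of $Q$, and $B$ contains no such node. So $A$ has side $2M$. Then $B$ is the bottom-right quadrant of $A$, and the endpoint is $v_B$.

Now replace the tree induced by each special block $B$ with a Hilbert path starting at $v_B$. This is a Hamiltonian path of $B$ that visits the nodes of each sub-block consecutively. It has $M^2-1=64K-1$ edges. After reflecting it in the diagonal through $v_B$ if necessary, at least $32K$ of them are horizontal. The resulting tree $T$ satisfies (a) and (b). The path in $T_0$ from $(0,0)$ to $v_B$ uses no edge inside a special block, since each special block is attached at a single node. This path therefore survives in $T$, which gives (c).
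\end{proof}

Represent node $(i,j)$ by the \emph{room} $[2i,2i+1]\times[2j,2j+1]$. Represent each edge of $T$ by a \emph{door}, namely the unit square between the two rooms. Add one extra door $[-1,0]\times[0,1]$, and let $Z$ be the union of all rooms and doors. Since $T$ is a tree, and two squares that meet only at a corner have a common neighbor, $Z$ is a simple polygon.

For an integer $\lambda\geq1$ and $t=0,\dots,\lambda-1$, let $\phi_t(x,y):=(x,(y+2Kt)/\lambda)$. Define
\[
P_{K,\lambda}:=S\cup\phi_0(Z)\cup\dots\cup\phi_{\lambda-1}(Z),
\qquad\text{where } S:=[-2K-1,-1]\times[0,2K].
\]
The copies $\phi_t(Z)$ are pairwise disjoint, and each is attached to the square $S$ along one side of its extra door. Hence $P_{K,\lambda}$ is a simple polygon with at most $C\lambda K^2$ vertices, for an absolute constant $C$. It fits in a $4K\times2K$ rectangle, so its diameter is less than $5K$.

\begin{lemma}\label{lem:isfat}
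The polygon $P_{K,\lambda}$ is locally $\frac1{144\lambda}$-fat.
\end{lemma}
\begin{proof}
Let $D(p,r)$ be a disk with $p\in P_{K,\lambda}$ that does not contain $P_{K,\lambda}$. Then $r<5K$. If $p\in S$, then $S\cap D(p,r)$ contains a quarter disk of radius $r/5$ at $p$, of area $\pi r^2/100$.

Otherwise $p=\phi_t(p')$ for some $p'\in Z$. The map $\phi_t$ does not increase distances, and it divides areas by $\lambda$. It thus suffices to find a connected set $X\subset Z\cap D(p',r)$ with $p'\in X$ and $\area(X)\geq\pi r^2/144$. Let $E$ be a room or door containing $p'$.
\begin{itemize}
\item \emph{Case 1: $r<3$.} Let $X\subset E$ be a quarter disk of radius $r/6$ at $p'$.
\item \emph{Case 2: $r\geq3$.} Let $s$ be the largest power of two with $s\leq r/3$. Then $r/6<s\leq K$. Take a node whose room equals $E$ or is adjacent to $E$, and let $B$ be the block of side $s$ containing this node. Let $X$ be the union of $E$ and the rooms and doors of the subgraph induced by $B$. By \autoref{lem:tree}(a), $X$ is connected. It fits in a square of side $2s$, so $\diam(X)<3s\leq r$. Finally, $\area(X)\geq s^2>r^2/36>\pi r^2/144$.\qedhere
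\end{itemize}
\end{proof}

\begin{proof}[Proof of \autoref{thm:local}(ii)]
In each copy of $Z$, the rooms and doors of the path in a special block $B$ form a \emph{dead end}. Its \emph{entrance} is the room of $v_B$. There are $k:=\lambda K/1024$ disjoint dead ends, and by \autoref{lem:tree}(b) each can be left only through its entrance.

Let $c$ be the center of $S$. By \autoref{lem:tree}(c), every point of every entrance is within geodesic distance
\[
\sqrt2K+\tfrac32+6(K-1)+1<8K
\]
of $c$. Let $\sigma_i$ be a shortest path from $c$ to the last room of the $i$-th dead end, parametrized by arc length. It crosses at least $32K$ horizontal doors. These still have length one after squeezing, so $\|\sigma_i\|\geq32K$. For $t\geq8K$, the point $\sigma_i(t)$ lies in the $i$-th dead end, at distance at least $t-8K$ from the entrance. Consequently,
\[
\gdist(\sigma_i(t),\sigma_{i'}(t'))\geq34K\qquad\text{for } i\neq i'\text{ and }t,t'\geq25K .
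\]
Put $r:=32K$, and consider the points $\sigma_i(r-3\eps rj)$ for $1\leq i\leq k$ and integers $0\leq j\leq7/(96\eps)$. All their parameters lie in $[25K,32K]$. So the points lie in $\Dg(c,r)$, and their pairwise distances exceed $2\eps r$. Hence $\cov(P_{K,\lambda},\eps)=\Omega(\lambda K/\eps)$. Furthermore, the top and bottom sides of horizontal doors lie on the boundary. Hence $\per(P_{K,\lambda})\geq64Kk=\Omega(\lambda K\cdot\diam(P_{K,\lambda}))$.

It remains to choose $K$ and $\lambda$. If $n<4^{10}C$, then $\tau(n,\gamma)=O(1)$ and an equilateral triangle proves the claim. Otherwise let
\[
\lambda:=\left\lfloor\min\left(\frac1{144\gamma},\frac{n}{4^{10}C}\right)\right\rfloor\geq1,
\]
and let $K$ be the largest power of four with $C\lambda K^2\leq n$. Then $K\geq4^5$, and $P_{K,\lambda}$ is locally $\gamma$-fat by \autoref{lem:isfat}. Moreover, $\lambda K=\Omega(\sqrt{n\lambda})=\Omega(\tau(n,\gamma))$. The term $1/\eps^2$ follows from~\eqref{eq:covpack}.
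\end{proof}

\subsection{$(\alpha,\beta)$-covered domains have doubling constant $\Theta(1/(\alpha\beta))$}

\begin{theorem}\label{thm:covered}
\begin{enumerate}[(i)]
\item Every $(\alpha,\beta)$-covered domain $P$ satisfies
\[
\pack(P,\eps)\leq\frac{128\pi}{\alpha\,\eps\min(\eps,\beta)}.
\]
In particular, its doubling constant is at most $512\pi/(\alpha\beta)$.
\item For all $\alpha\leq\pi/3$ and $\beta\leq1/16$, there is an $(\alpha,\beta)$-covered simple polygon $P$ with $\cov(P,\eps)\geq1/(128\alpha\beta\eps)$ for all $0<\eps\leq1/2$. In particular, its doubling constant is at least $1/(64\alpha\beta)$.
\end{enumerate}
\end{theorem}

\subparagraph{The upper bound.}
Let $P$ be $(\alpha,\beta)$-covered, and put $\ell:=\beta\cdot\diam(P)$. The proof in~\cite{BBT} finds a grid point in each witness triangle. We use the standard volume argument instead, and we collect area from many witness triangles along a shortest path. A witness triangle may have height only $\ell\sin\alpha$, but it always contains a long sector.

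\begin{lemma}\label{lem:sector}
Every $p\in\partial P$ is the apex of a circular sector in $P$ with angle $\alpha$ and radius $\ell/2$.
\end{lemma}
\begin{proof}
Let $pab$ be a witness triangle, and let $A$ be its angle at $a$. Since $\alpha\leq A\leq\pi-2\alpha$, we have $\sin A\geq\sin\alpha$. The ray from $p$ that enters the triangle at angle $\theta\in[0,\alpha]$ with $pa$ meets $ab$ at distance
\[
|pa|\cdot\frac{\sin A}{\sin(A+\theta)}\geq\ell\cdot\frac{\sin A}{\sin A+\sin\theta}\geq\frac\ell2
\]
from $p$.
\end{proof}

\begin{lemma}\label{lem:area}
Let $u\in P$. If $\rho\leq\ell$, then $\area(\Dg(u,\rho))\geq\alpha\rho^2/8$. If $\rho>\ell$ and $\Dg(u,\rho)\neq P$, then $\area(\Dg(u,\rho))\geq\alpha\rho\ell/32$.
\end{lemma}
\begin{proof}
Let $\rho\leq\ell$. The claim is clear if $D(u,\rho/2)\subset P$. If not, a point $q\in\partial P$ nearest to $u$ satisfies $\gdist(u,q)=|uq|\leq\rho/2$. By \autoref{lem:sector}, $\Dg(u,\rho)$ then contains a sector with apex $q$, angle $\alpha$, and radius $\rho/2$. This sector has area $\alpha\rho^2/8$.

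Now let $\rho>\ell$ and $\Dg(u,\rho)\neq P$. Then some shortest path starting at $u$ has length $\rho$. Take its points at distances $0,3\ell,6\ell,\dots$ from $u$, up to at most $\rho-\ell$. There are $1+\lfloor(\rho-\ell)/(3\ell)\rfloor\geq\rho/(4\ell)$ such points. The geodesic disks of radius $\ell$ around them are disjoint and lie in $\Dg(u,\rho)$. By the first part, each has area at least $\alpha\ell^2/8$.
\end{proof}

\begin{proof}[Proof of \autoref{thm:covered}(i)]
Let $U\subset P\cap D(p,r)$ have pairwise geodesic distances greater than $\eps r$. Assume $|U|\geq2$, and put $\rho:=\eps r/2$. The disks $\Dg(u,\rho)$ for $u\in U$ are disjoint, so none of them equals $P$. They lie in $P\cap D(p,2r)$, whose area is at most $\pi\min(2r,\diam(P))^2$. We now apply \autoref{lem:area}. If $\rho\leq\ell$, then
\[
|U|\leq\frac{4\pi r^2}{\alpha\rho^2/8}=\frac{128\pi}{\alpha\eps^2}.
\]
If $\rho>\ell$, then
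\[
|U|\leq\frac{2\pi r\cdot\diam(P)}{\alpha\rho\ell/32}=\frac{128\pi}{\alpha\beta\eps}.
\]
For the doubling constant, take $\eps=1/2$ and use $\min(1/2,\beta)\geq\beta/2$.
\end{proof}

\subparagraph{The lower bound.}
The next observation will also be used in \autoref{sec:per}.

\begin{observation}\label{obs:witness}
Let $P\subset[0,1]^2$ be a domain, and let $h:=2\beta$. A point $p\in\partial P$ has a witness triangle in each of the following cases.
\begin{enumerate}[(a)]
\item It lies in a rectangle contained in $P$ of length at least $4h$ and width at least $2h\sin\alpha$.
\item It is the apex of a sector contained in $P$ of radius $2h$ and angle at least $\alpha$.
\end{enumerate}
\end{observation}
\begin{proof}
Consider the isosceles triangle with legs of length $h\geq\beta\cdot\diam(P)$ and base angles $\alpha$. Its third angle is $\pi-2\alpha\geq\alpha$, its base has length $2h\cos\alpha\in[h,2h]$, and its height is $h\sin\alpha$. In case (a), $p$ is a corner of a sub-rectangle of size $2h\times h\sin\alpha$. In both cases we can therefore place the triangle inside $P$ with a base vertex at $p$.
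\end{proof}

\begin{proof}[Proof of \autoref{thm:covered}(ii)]
Put $w:=4\beta\sin\alpha\leq1/4$ and $k:=\lfloor1/(2w)\rfloor\geq1/(16\alpha\beta)$. Let $P$ be the comb formed by the base $[0,1]\times[0,\frac12]$ and the teeth $[2iw,(2i+1)w]\times[0,1]$ for $0\leq i<k$. It is $(\alpha,\beta)$-covered by \autoref{obs:witness}(a).

On the center line of each tooth, take the points at heights $1,1-3\eps,1-6\eps,\dots$ that are at least $\frac12+\eps$. This gives at least $1/(8\eps)$ points per tooth. All of them lie within geodesic distance $1$ of $(\frac12,\frac12)$. A path between different teeth must descend to height $\frac12$ and also move horizontally, so all pairwise distances exceed $2\eps$. Hence $\cov(P,\eps)\geq k/(8\eps)$.
\end{proof}

\subparagraph{Applications.}
The spanner obtained in~\cite{BBT} has $m(1/\eps)^{O(\dim)}$ edges, where $\dim$ is the doubling dimension. Its exponent thus depends on $\alpha$ and $\beta$. Our packing bounds give exponent two.

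\begin{corollary}\label{cor:spanner}
Let $Q$ be a set of $m$ points in a domain $P$, and let $0<\eps\leq1$. The metric space $(Q,\gdist)$ has a $(1+\eps)$-spanner with
\begin{enumerate}[(i)]
\item $O\bigl(\frac{m}{\alpha\eps^2}+\frac{m}{\alpha\beta\eps}\bigr)$ edges, if $P$ is $(\alpha,\beta)$-covered;
\item $O\bigl(\frac m{\eps^2}+\frac{m\,\tau(n,\gamma)}{\eps}\bigr)$ edges, if $P$ is a locally $\gamma$-fat polygonal domain with $n$ vertices.
\end{enumerate}
\end{corollary}
\begin{proof}
We use a standard variant of the net-based spanner of Gao, Guibas, and Nguyen~\cite{GGN}. Order $Q$ as $q_1,\dots,q_m$ so that each $q_i$ maximizes the geodesic distance $r_i$ to the set of its predecessors~\cite{Gonzalez}, with $r_1:=\infty$. The sequence $r_i$ is non-increasing. Join each $q_i$ to its predecessors within distance $16r_i/\eps$. These have pairwise distances at least $r_i$, so there are at most $\pack(P,\eps/32)$ of them. Theorems~\ref{thm:local} and~\ref{thm:covered} now give the stated sizes.

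We bound the stretch by induction on $d:=\gdist(p,q)$, for distinct $p,q\in Q$. Let $j$ be the largest index with $r_j>\eps d/8$. Then there are $p',q'\in\{q_1,\dots,q_j\}$ within distance $\eps d/8$ of $p$ and $q$, respectively. We have $0<\gdist(p',q')\leq(1+\eps/4)d<16r_j/\eps$, so $p'q'$ is an edge. By induction, the spanner contains a path from $p$ to $q$ of length at most $(1+\eps/4)d+2(1+\eps)\eps d/8\leq(1+\eps)d$.
\end{proof}

\section{The perimeter of geodesically convex sets in fat domains}
\label{sec:per}

\begin{theorem}\label{thm:per}
Let $R$ be a geodesically convex set in a domain $P$, and let $d:=\diam(R)$.
\begin{enumerate}[(i)]
\item If $P$ is $(\alpha,\beta)$-covered, then
\[
\per(R)=O\left(\frac d{\alpha^2}\left(1+\frac d{\beta\cdot\diam(P)}\right)\right)=O\left(\frac d{\alpha^2\beta}\right).
\]
\item If $P$ is a locally $\gamma$-fat polygonal domain with $n$ vertices, then $\per(R)=O(\tau(n,\gamma)\cdot d)$.
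\end{enumerate}
\end{theorem}
Part (ii) is tight for $R=P$ by \autoref{thm:local}(ii). We show in \autoref{thm:per-lower} that part (i) is tight as well. As in~\cite{BBT}, we split $\partial R$ into $\Gamma_1:=\partial R\cap\partial P$ and $\Gamma_2:=\partial R\cap\myint(P)$. Let $S$ be a closed axis-parallel square of side $d$ containing $R$.

\subparagraph{The part on the boundary of $P$.}
We have $\Gamma_1\subset\partial P\cap S$, and $S$ lies in a disk of radius $d$. For locally-fat domains, \autoref{lem:local-boundary} thus bounds $\|\Gamma_1\|$. For $(\alpha,\beta)$-covered domains we use the classical covering by Lipschitz graphs~\cite{BCLM,AA}. The factor $1/\alpha$ that we gain over~\cite{BCD,BBT} comes from \autoref{lem:sector}, which allows grid cells of size $\Theta(\ell)$ instead of $\Theta(\alpha\ell)$.

\begin{lemma}\label{lem:covered-boundary}
Let $P$ be $(\alpha,\beta)$-covered, and let $\ell:=\beta\cdot\diam(P)$. Then every Euclidean disk $D$ of radius $r$ satisfies $\|\partial P\cap D\|=O\bigl(\frac r{\alpha^2}(1+\frac r\ell)\bigr)$.
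\end{lemma}
\begin{proof}
Fix $\lceil4\pi/\alpha\rceil$ evenly spaced directions. For each such direction $v$, let $X_v$ be the set of points $p\in\partial P\cap D$ for which $P$ contains the sector with apex $p$, axis $v$, half-angle $\alpha/4$, and radius $\ell/2$. Consecutive directions differ by at most $\alpha/2$, so the sets $X_v$ cover $\partial P\cap D$ by \autoref{lem:sector}.

Fix $v$, and rotate the plane so that $v$ points upward. Enclose $D$ in an axis-parallel square of side $2r$, and divide this square into $g\times g$ cells, where $g:=\lceil6r/\ell\rceil$. Each cell $C$ has diameter less than $\ell/2$. Let $p,q\in X_v\cap C$, with $q$ at least as high as $p$. Since $q\notin\myint(P)$, the point $q$ is not in the interior of the sector at $p$. Hence the $x$-coordinates of $p$ and $q$ differ by at least $|pq|\sin(\alpha/4)$.

Thus $X_v\cap C$ is the image of a subset of an interval of length $2r/g$ under a map with Lipschitz constant $1/\sin(\alpha/4)$. Summing over the $g^2$ cells gives $\|X_v\|\leq2rg/\sin(\alpha/4)$. Summing over the directions proves the lemma.
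\end{proof}

\subparagraph{The part in the interior of $P$.}
In~\cite{BBT}, the edges of $\Gamma_2$ are charged to $\partial P$ along axis-parallel rays. The following version of that argument needs no regularity of $R$ or $P$.

\begin{lemma}\label{lem:gamma2}
In any domain $P$ we have $\|\Gamma_2\|\leq4d+4\,\|\partial P\cap S\|$.
\end{lemma}
\begin{proof}
Let $W\subset P$ be open and convex. Then $R\cap W$ is convex, and inside $W$ its boundary coincides with $\partial R$. Countably many such sets $W$ cover $\myint(P)$, so $\Gamma_2$ lies in countably many curves of finite length. In particular, only countably many vertical lines contain a segment of $\Gamma_2$.

Let $L$ be any other vertical line that meets $S$. The set $L\cap S\cap\myint(P)$ has at most $1+\#(L\cap S\cap\partial P)$ components. We claim that each component contains at most two points of $\Gamma_2$. Suppose that one contains three. The segment they span has an open convex neighborhood $W\subset P$. The three collinear points lie on the boundary of the convex set $R\cap W$, and therefore so does the entire segment. This contradicts the choice of $L$.

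Integrating over $L$ and applying \autoref{fact:proj} gives $\|\Gamma_2\|_x\leq2(d+\|\partial P\cap S\|)$. The same bound holds for $\|\Gamma_2\|_y$, and the lemma follows from the second part of \autoref{fact:proj}.
\end{proof}
We conclude that $\per(R)\leq4d+5\,\|\partial P\cap S\|$. Together with Lemmas~\ref{lem:covered-boundary} and~\ref{lem:local-boundary}, this proves \autoref{thm:per}.

\subparagraph{A matching lower bound.}
In \autoref{lem:covered-boundary}, one factor $1/\alpha$ comes from the number of directions and the other from the slope of the Lipschitz graphs. A sawtooth realizes only the second. We now show that both can be realized at once, even by a simple polygon.

\begin{theorem}\label{thm:per-lower}
Let $\alpha\leq\pi/3$, $\beta\leq1/16$, and $0<\delta\leq1/4$. There are an $(\alpha,\beta)$-covered simple polygon $P$ with $1\leq\diam(P)\leq\sqrt2$ and a geodesically convex set $R\subset P$ with $2\delta\leq\diam(R)\leq3\delta$ such that
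\[
\|\partial R\cap\partial P\|=\Omega\left(\frac\delta{\alpha^2}\left(1+\frac\delta\beta\right)\right).
\]
In particular, for $\delta=1/4$ we have $\per(P)=\Omega(\diam(P)/(\alpha^2\beta))$.
\end{theorem}

The idea is to build a pocket whose boundary is $\Omega(1/\alpha^2)$ times as long as its opening, and whose points all see the opening at an angle of at least $\alpha$. The pocket is much wider than its opening, so we use pockets of many different sizes to fill half of a segment with openings.

Assume for now that $\alpha\leq1/2$, and put $N:=\lfloor1/(2\alpha)\rfloor\geq1/(4\alpha)$. Let $a:=(0,0)$ and $b:=(w,0)$. The \emph{fan} with \emph{opening} $ab$ is the union of the triangles $abq_j$, where $q_j:=(jw,-Nw)$ for $j=0,\dots,N$; see \autoref{fig:fan}(i). Fans with other horizontal openings are obtained by translation.

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=0.8]
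\filldraw[fill=gray!30] (0,0)--(0,-4)--(0.5,-2)--(1,-4)--(1,-2)--(2,-4)--(1.5,-2)--(3,-4)--(2,-2)--(4,-4)--(1,0)--cycle;
\draw[very thick] (0,0) node[above]{$a$} -- (1,0) node[above]{$b$};
\node[below] at (0,-4) {$q_0$};
\node[below] at (4,-4) {$q_N$};
\node at (-1,0) {(i)};
\node at (6,0) {(ii)};
\begin{scope}[shift={(7,0)},scale=0.55]
\draw (0,0)--(8,0)--(8,-8)--cycle;
\filldraw[fill=gray!10] (0,0)--(4,0)--(4,-4)--cycle;
\filldraw[fill=gray!10] (4.5,0)--(8,0)--(8,-3.5)--cycle;
\begin{scope}[shift={(4,0)},scale=0.5]
\filldraw[fill=gray!60] (0,0)--(0,-4)--(0.5,-2)--(1,-4)--(1,-2)--(2,-4)--(1.5,-2)--(3,-4)--(2,-2)--(4,-4)--(1,0)--cycle;
\end{scope}
\node[above] at (0,0) {$u$};
\node[above] at (8,0) {$v$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{(i) A fan for $N=4$. (ii) One step in the proof of \autoref{lem:fans}. The construction continues in the two light triangles.}
\label{fig:fan}
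\end{figure}

\begin{lemma}\label{lem:fan}
The fan $F$ with opening $ab$ has the following properties.
\begin{enumerate}[(a)]
\item It is a simple polygon, and $\|\partial F\setminus ab\|\geq N^2w$.
\item Every $p\in F\setminus ab$ satisfies $\triangle abp\subset F$ and $\angle apb\geq\alpha$.
\item Every point $(x,-y)\in F$ satisfies $0\leq y\leq Nw$ and $0\leq x\leq\min(Nw,w+y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
At depth $y=tNw$ with $0\leq t\leq1$, the cross-section of $\triangle abq_j$ is the interval $[tjw,(tj+1-t)w]$. This implies (c). Consecutive intervals intersect when $t\leq1/2$, and all intervals are disjoint when $t>1/2$. So $F$ is a trapezoid with $N+1$ triangular spikes attached to its bottom side. Each spike has two sides of length at least $Nw/2$ on $\partial F$, which proves (a).

For (b), let $p\in\triangle abq_j$. Then $\triangle abp\subset\triangle abq_j$ and $\angle apb\geq\angle aq_jb$. Both $|q_ja|$ and $|q_jb|$ are at most $\sqrt2Nw$, so
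\[
\angle aq_jb\geq\sin\angle aq_jb=\frac{2\,\area(\triangle abq_j)}{|q_ja|\,|q_jb|}\geq\frac{Nw^2}{2N^2w^2}=\frac1{2N}\geq\alpha .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fans}
For every open horizontal segment $I$, there are finitely many pairwise disjoint fans whose openings lie on $I$ and have total length at least $\|I\|/2$. These fans lie vertically below $I$, at depth at most $\|I\|/4$.
\end{lemma}
\begin{proof}
Assume that $I$ lies on the $x$-axis. To an open interval $J=(u,v)$ we assign the triangle
\[
V(J):=\{(x,-y): y\geq0\text{ and }u+y<x<v\}.
\]
To \emph{process} $J$, put $z:=(u+v)/2$ and $w:=\|J\|/(4N)$, create the fan with opening $[z,z+w]$, and replace $J$ by the intervals $(u,z)$ and $(z+w,v)$; see \autoref{fig:fan}(ii). By \autoref{lem:fan}(c), every point $(x,-y)$ of the new fan satisfies
\[
y\leq\|J\|/4,\qquad z\leq x\leq z+\|J\|/4,\qquad x\leq z+w+y .
\]
The first two conditions show that the fan lies in $V(J)$. The last two show that it avoids $V((u,z))$ and $V((z+w,v))$. These two triangles are disjoint subsets of $V(J)$.

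Start with $I$ and perform $4N$ rounds, each of which processes all current intervals. By induction, the fans are pairwise disjoint and lie in $V(I)$. The remaining intervals have total length $(1-\frac1{4N})^{4N}\|I\|<\|I\|/2$.
\end{proof}

\begin{proof}[Proof of \autoref{thm:per-lower}]
Put $h:=2\beta\leq1/8$ and $k:=\lceil\delta/(3h)\rceil=\Omega(1+\delta/\beta)$. Start with the comb formed by the spine $[0,\frac12]\times[0,1]$ and the teeth
\[
[0,1]\times[y_i,y_i+2h],\qquad\text{where } y_i:=(3i+1)h\text{ and }0\leq i<k .
\]
Note that $h\leq y_i<h+\delta$, and that consecutive teeth are at distance $h$. Let $I_i:=(\frac12,\frac12+\delta)\times\{y_i\}$, which is part of the bottom side of tooth $i$.

If $\alpha>1/2$, let $P$ be this comb. Otherwise, cut each $I_i$ into pieces of length at most $h$, apply \autoref{lem:fans} to each piece, and let $P$ be the union of the comb and all the fans. The fans are pairwise disjoint and have depth at most $\min(h,\delta)/4$. Each of them therefore meets the comb only in its opening. So $P$ is a simple polygon in $[0,1]^2$, and $1\leq\diam(P)\leq\sqrt2$.

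We verify that $P$ is $(\alpha,\beta)$-covered. Boundary points in the spine or in a tooth have a witness triangle by \autoref{obs:witness}(a). Any other boundary point $p$ lies in a fan, strictly below its opening $ab\subset I_i$. Consider the sector of radius $2h$ with apex $p$ that is bounded by the rays through $a$ and $b$. By \autoref{lem:fan}(b), its angle is at least $\alpha$, and its part below the line $y=y_i$ lies in the fan. The rest of the sector lies in $[\frac12-2h,\frac34+2h]\times[y_i,y_i+2h]$, which is contained in tooth $i$. Hence \autoref{obs:witness}(b) applies.

Let $W:=[\frac12-\delta,\frac12+\delta]\times[h-\delta,h+\delta]$ and $R:=P\cap W$. Then $R$ contains all segments $I_i$ and all fans, and $2\delta\leq\diam(R)\leq3\delta$. The nearest-point map onto $W$ does not increase lengths, and it fixes $R$. It maps the spine and each tooth into themselves, since they are axis-parallel rectangles that meet $W$. Hence it maps $P$ onto $R$, and it turns any shortest path between two points of $R$ into a shortest path inside $R$. So $R$ is geodesically convex.

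If $\alpha>1/2$, the segments $I_i$ give $\|\partial R\cap\partial P\|\geq k\delta$, which suffices. Otherwise, Lemmas~\ref{lem:fan}(a) and~\ref{lem:fans} give
\[
\|\partial R\cap\partial P\|\geq k\cdot N^2\cdot\frac\delta2\geq\frac{k\delta}{32\alpha^2}.\qedhere
\]
\end{proof}

\subparagraph{Two finer questions.}
The polygon in \autoref{thm:per-lower} has a number of vertices exponential in $1/\alpha$. We do not know whether this is necessary.

The second question concerns covering numbers of $(\alpha,\beta)$-covered domains at small radii. Lemmas~\ref{lem:transfer} and~\ref{lem:covered-boundary} give $\pack(P,\eps)=O(1/\eps^2+1/(\alpha^2\beta\eps))$; for radii exceeding $\diam(P)$, apply \autoref{lem:covered-boundary} to a disk of radius $\diam(P)$ containing $P$. Combined with \autoref{thm:covered} and~\eqref{eq:covpack}, this shows that the worst-case value of $\cov(P,\eps)$ is $\Theta(1/(\alpha\beta\eps))$ for $\eps\geq\beta$ and $\Theta(1/\eps^2)$ for $\eps\leq\alpha^2\beta$. For $\eps$ between these thresholds, we have not determined the exact dependence on $\alpha$.

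\section{Closest pairs in $(\alpha,\beta)$-covered polygons}
\label{sec:cp}
The closest-pair algorithm in~\cite{BBT} takes $O(n+\kappa(\alpha,\beta)\,m\log n)$ expected time, where $\kappa(\alpha,\beta)$ is an unspecified constant that arises from the perimeter bound. \autoref{thm:covered} bounds packings in Euclidean disks, so it can be used directly, and it gives $\kappa(\alpha,\beta)=O(1/(\alpha\beta))$. As in~\cite{BBT}, we assume that grid cells can be computed and hashed in constant expected time.

\begin{corollary}
Given $m$ distinct points in an $(\alpha,\beta)$-covered simple polygon $P$ with $n$ vertices, a geodesic closest pair can be computed in $O\bigl(n+\frac m{\alpha\beta}\log n\bigr)$ expected time.
\end{corollary}
\begin{proof}
After $O(n)$ preprocessing time, a geodesic distance in $P$ can be computed in $O(\log n)$ time~\cite{Chazelle,GH}. We run the randomized incremental grid algorithm~\cite{GRSS,BBT}. It inserts the points in random order and hashes them into a grid of side $\delta$, where $\delta$ is the smallest geodesic distance found so far.

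When a point $q$ is inserted, every earlier point at geodesic distance less than $\delta$ from $q$ lies in one of the nine cells around $q$. These cells lie in $D(q,3\delta)$, and the earlier points have pairwise geodesic distances at least $\delta$. So the cells contain at most $\pack(P,1/4)=O(1/(\alpha\beta))$ points, and we compute the distance from $q$ to each of them. If $\delta$ decreases at the $j$-th insertion, we rebuild the grid in $O(j)$ expected time. This happens with probability at most $2/j$, so all rebuilds together take $O(m)$ expected time.
\end{proof}

\end{document}
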